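\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A Short Existence Proof for Maximal Graphs with Small Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thorpe proved that smooth boundary data of small $C^{2}$ norm on a convex domain span a smooth maximal graph in a semi-Euclidean space, in every dimension and codimension. We prove this by one application of the contraction mapping principle, with no a priori estimates for the nonlinear system and no convexity assumption. We also recover his explicit theorem for $2$-dimensional graphs, under a weaker hypothesis.
\end{abstract}

\section{Introduction}

A submanifold of a semi-Euclidean space is \emph{maximal} if it is spacelike and its mean curvature vanishes. The \emph{maximal graph Dirichlet problem} is to find such a submanifold of $\mathbb{R}^{m+n}_{n}$ as the graph of a map from a domain in $\mathbb{R}^{m}$ to $\mathbb{R}^{n}$, with prescribed boundary values. When $n=1$ there is one quasilinear elliptic equation to solve, and this case was treated by Flaherty \cite{FJF} and by Bartnik and Simon \cite{BS}. When $n\geq 2$ there is a system, to which the scalar H\"older estimates for the gradient do not apply.

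The main theorem of Thorpe (Theorem 2 of \cite{BST}) says that, for any $m$ and $n$, the problem has a smooth solution if the domain is convex and the data are small in $C^{2}$. His proof uses the Leray--Schauder theorem, and so needs a priori estimates. The gradient is bounded on the boundary by a barrier of Wang \cite{MTW}, and inside by a differential inequality for the volume element. Interior and boundary $C^{1,\alpha}$ estimates are then obtained by differentiating the system, flattening the boundary and applying weak Harnack inequalities. Y.~Li \cite{YL} later solved the problem for all smooth acausal data. That much more general theorem, which we do not reprove, also rests on a chain of a priori estimates, involving comparison hypersurfaces, the Bochner formula and a curvature estimate.

There is a much quicker argument for data that are small in $C^{2,\alpha}$, by the inverse function theorem (see Theorem 4.2 of \cite{LM} for minimal graphs). It does not give Thorpe's theorem, because the $C^{2}$ norm does not control the $C^{2,\alpha}$ norm. Nor can it be run in $C^{2}$, where the Laplacian is not invertible. We will work in $W^{2,p}$ with $p>m$. This norm is controlled by the $C^{2}$ norm, it controls the gradient (and hence the spacelike condition), and it allows us to invert the Laplacian. The whole theorem then follows from a contraction argument, in which the only property of the nonlinear term to be checked is a Lipschitz bound for a matrix function (see Theorem \ref{main}).

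Perturbation in $W^{2,p}$ is a standard device, and we claim no credit for it. It is used in nonlinear elasticity, for example \cite{TV}. The closest work that we know is that of Tsukamoto \cite{YT}, who solves a scalar prescribed mean curvature equation for data small in $W^{2,p}$, using variable coefficient $L^{p}$ estimates and the Leray--Schauder theorem. Related perturbation arguments in H\"older spaces appear in \cite{CT} and \cite{CK}. Our contribution is the observation that this device replaces all of the a priori estimates in the proof of Thorpe's theorem.

That proof is complete at the end of section \ref{sec:main}. For $m=2$, Thorpe also gives an explicit sufficient condition on the data (Theorem 1 of \cite{BST}). To lose none of his existence results, we prove a stronger form of this in sections \ref{sec:grad} and \ref{sec:two}, again estimating only linear equations (see Theorem \ref{plane}). His theorem on minimal graphs is covered in section \ref{sec:min}.

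\section{Preliminaries}

Let $m\geq 2$ and $n\geq 1$. The space $\mathbb{R}^{m+n}_{n}$ is $\mathbb{R}^{m}\times\mathbb{R}^{n}$ with the metric $|dx|^{2}-|dy|^{2}$. Throughout, $\Omega\subset\mathbb{R}^{m}$ is a smooth, bounded domain and $\phi\in C^{\infty}(\bar\Omega;\mathbb{R}^{n})$. We write $|\cdot|$ for the square root of the sum of the squares of the entries of any array, and put $\|\phi\|_{C^{2}}=\sup|\phi|+\sup|D\phi|+\sup|D^{2}\phi|$. As in \cite{BST}, $|||P|||\leq|P|$ is the operator norm of a matrix $P$, and $|||D^{2}\phi|||=\sup_{|v|=1}|D^{2}\phi(v,v)|$. Subscripts on functions denote derivatives. For an $m\times m$ matrix $a$ we write $a:D^{2}u=\sum_{i,j}a^{ij}u_{ij}$, so that $|a:D^{2}u|\leq|a|\,|D^{2}u|$.

The graph of $u:\bar\Omega\to\mathbb{R}^{n}$ has induced metric $I-Du^{T}Du$, which is positive definite exactly when $|||Du|||<1$. With
\[
A(P)=(I-P^{T}P)^{-1},
\]
the maximal graph Dirichlet problem is
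\begin{equation}\label{problem}
A(Du):D^{2}u=0 \ \text{ and }\ |||Du|||<1 \ \text{ on }\bar\Omega,\qquad u=\phi\ \text{ on }\partial\Omega.
\end{equation}

We use three textbook facts. Each concerns scalar functions, and is applied to maps one component at a time.

\medskip
\noindent\emph{Sobolev embedding} (Theorem 7.26 of \cite{GT}). If $m<p<\infty$, then $W^{2,p}(\Omega)$ embeds continuously in $C^{1,1-m/p}(\bar\Omega)$. Hence $W^{2,p}(\Omega;\mathbb{R}^{n})$ is a Banach space with the equivalent norm
\[
\|u\|=\sup|u|+\sup|Du|+\|D^{2}u\|_{L^{p}}.
\]

\noindent\emph{Poisson's equation in $L^{p}$} (Theorem 9.15 and Lemma 9.17 of \cite{GT}, for the Laplacian only). If $1<p<\infty$ and $f\in L^{p}(\Omega)$, then there is a unique $Gf\in W^{2,p}\cap W^{1,p}_{0}(\Omega)$ with $\Delta Gf=f$, and the linear map $G:L^{p}\to W^{2,p}$ is bounded. So for $p>m$ there is a constant $K=K(\Omega,n,p)\geq1$ with
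\begin{equation}\label{CZ}
\|Gf\|\leq K\|f\|_{L^{p}},
\end{equation}
and $v=G\Delta v$ for every $v\in W^{2,p}$ that vanishes on $\partial\Omega$.

\medskip
\noindent\emph{Linear Schauder theory} (Theorems 6.14 and 6.19 of \cite{GT}). Let $k\geq0$ and $0<\alpha<1$. If $a$ and $f$ are $C^{k,\alpha}$ on $\bar\Omega$, with $a$ symmetric and positive definite there, then the problem $a:D^{2}z=f$, $z|_{\partial\Omega}=\phi|_{\partial\Omega}$ has exactly one solution in $C^{2}(\bar\Omega)$, and this solution lies in $C^{k+2,\alpha}(\bar\Omega)$.

\medskip
By the last fact, a solution of (\ref{problem}) in $C^{2,\alpha}(\bar\Omega)$ is smooth on $\bar\Omega$: if $u$ is $C^{k+1,\alpha}$, then $A(Du)$ is $C^{k,\alpha}$, so $u$ is $C^{k+2,\alpha}$.

\section{Existence in $\mathbb{R}^{m+n}_{n}$}\label{sec:main}

Suppose that $|P|,|Q|\leq1/4$. Then $A(P)$ and $A(Q)$ have operator norm at most $16/15$, and
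\[
A(P)-A(Q)=A(P)\left(P^{T}(P-Q)+(P-Q)^{T}Q\right)A(Q).
\]
Since $\frac12(16/15)^{2}<1$ and $A(0)=I$, it follows that
\begin{equation}\label{lip}
|A(P)-A(Q)|\leq|P-Q|\quad\text{and}\quad|I-A(P)|\leq|P|.
\end{equation}

\begin{theorem}\label{main}
Let $\Omega$ be a smooth, bounded domain in $\mathbb{R}^{m}$. There is a constant $C=C(\Omega,m,n)>0$ such that, for every smooth $\phi:\bar\Omega\to\mathbb{R}^{n}$ with $\|\phi\|_{C^{2}}<C$, problem (\ref{problem}) has a solution $u\in C^{\infty}(\bar\Omega;\mathbb{R}^{n})$.
\end{theorem}

\begin{proof}
Take $p=2m$ and $r=1/(4K)$, and let $B$ be the closed ball $\|u\|\leq r$ in $W^{2,p}(\Omega;\mathbb{R}^{n})$. Every $u\in B$ has $|Du|\leq r\leq1/4$, so its graph is spacelike and we can define
\[
N(u)=(I-A(Du)):D^{2}u,\qquad T(u)=\phi+G\big(N(u)-\Delta\phi\big).
\]
For $u,v\in B$ we have
\[
N(u)-N(v)=(I-A(Du)):D^{2}(u-v)+(A(Dv)-A(Du)):D^{2}v,
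\]
and therefore, by (\ref{CZ}) and (\ref{lip}),
\[
\|T(u)-T(v)\|\leq K\left(r\|D^{2}(u-v)\|_{L^{p}}+r\sup|D(u-v)|\right)\leq\tfrac14\|u-v\|.
\]
Also $T(0)=\phi-G\Delta\phi$, so
\[
\|T(0)\|\leq(1+K\sqrt m)\|\phi\|\leq(1+K\sqrt m)(1+|\Omega|^{1/p})\|\phi\|_{C^{2}}.
\]
Choose $C$ so that the right hand side is at most $3r/4$ when $\|\phi\|_{C^{2}}<C$. Then $T$ is a contraction of $B$ into itself, and has a fixed point $u$. This satisfies $u=\phi$ on $\partial\Omega$ and $\Delta u=N(u)$, which says that $A(Du):D^{2}u=0$ almost everywhere.

It remains to show that $u$ is smooth. By the Sobolev embedding, $a=A(Du)$ is $C^{0,1/2}$ on $\bar\Omega$. So the linear problem $a:D^{2}z=0$ with boundary values $\phi$ has a solution $z\in C^{2,1/2}(\bar\Omega;\mathbb{R}^{n})$. The difference $u-z$ vanishes on $\partial\Omega$ and satisfies $\Delta(u-z)=(I-a):D^{2}(u-z)$, so (\ref{CZ}) and (\ref{lip}) give $\|u-z\|\leq\frac14\|u-z\|$. Thus $u=z$ is a $C^{2,1/2}$ solution of (\ref{problem}), and hence is smooth on $\bar\Omega$.
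\end{proof}

This is Theorem 2 of \cite{BST} without the assumption that $\Omega$ is convex. The proof uses only that $\phi$ is small in $W^{2,p}$, and any finite $p>m$ would serve.

\section{A Linear Gradient Estimate}\label{sec:grad}

We turn to the explicit condition in dimension $2$. In this section and the next, $\Omega\subset\mathbb{R}^{2}$ is convex with diameter $\delta$, and $\kappa\in(0,1)$ is fixed. A continuous field $a$ of symmetric matrices on $\bar\Omega$ will be called \emph{admissible} if its eigenvalues lie in $[1,1/\kappa]$. For example, $A(Dw)$ is admissible if $w$ is $C^{1}$ with $|||Dw|||^{2}\leq1-\kappa$. We put
\[
M=\sup_{\Omega}|||D^{2}\phi|||,\qquad \mu=\frac{\delta M}{\kappa}+\sup_{\partial\Omega}|||D\phi|||.
\]
Let $a$ be admissible, and let $u\in C^{2}(\bar\Omega;\mathbb{R}^{n})$ solve $a:D^{2}u=0$ with boundary values $\phi$. Fix a unit vector $e\in\mathbb{R}^{n}$, and write $z=e\cdot u$ and $\psi=e\cdot\phi$.

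At the boundary we argue as in \cite{MTW} and \cite{BST}, with a parabola in place of their logarithm. Given $x_{0}\in\partial\Omega$, let $d$ be the distance to the tangent line at $x_{0}$. By convexity, $d$ is affine on $\bar\Omega$, and $0\leq d\leq\delta$. The function $h=(M/\kappa)\,d(\delta-d)$ is therefore non-negative, and
\[
a:D^{2}h\leq-2M/\kappa\leq-|a:D^{2}\psi|=-|a:D^{2}(z-\psi)|.
\]
The maximum principle gives $|z-\psi|\leq h$. Now $h(x_{0})=0$ and $z-\psi$ vanishes along $\partial\Omega$, so $|D(z-\psi)(x_{0})|\leq|Dh(x_{0})|=\delta M/\kappa$. Hence $|Dz|\leq\mu$ on $\partial\Omega$.

In the interior we use the classical observation that, in two variables, the derivatives of $z$ satisfy equations in divergence form (compare section 13.2 of \cite{GT}). For $t>\mu$, the function $\eta=\max(z_{1}-t,0)$ is Lipschitz with compact support in $\Omega$. So
\[
0=\int_{\Omega}(z_{12}\eta_{2}-z_{22}\eta_{1})=\int_{\Omega}\frac{a^{11}\eta_{1}^{2}+2a^{12}\eta_{1}\eta_{2}+a^{22}\eta_{2}^{2}}{a^{22}}.
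\]
The first equality holds for any test function by integration by parts, and for $\eta$ by approximation. The second uses $-a^{22}z_{22}=a^{11}z_{11}+2a^{12}z_{12}$, together with $D\eta=Dz_{1}$ on $\{z_{1}>t\}$ and $D\eta=0$ almost everywhere else. Since $a$ is positive definite, we get $\eta=0$, and so $z_{1}\leq\mu$. Both $e$ and the direction of the first coordinate axis were arbitrary, so we have proved the following.

\begin{proposition}\label{grad}
If $a$ is admissible, and $u\in C^{2}(\bar\Omega;\mathbb{R}^{n})$ satisfies $a:D^{2}u=0$ in $\Omega$ and $u=\phi$ on $\partial\Omega$, then $|||Du|||\leq\mu$ on $\bar\Omega$.
\end{proposition}

\section{Existence in $\mathbb{R}^{2+n}_{n}$}\label{sec:two}

In two variables, every admissible operator is a perturbation of the Laplacian after division by a scalar function. This gives the next lemma. The argument is due to Talenti \cite{Ta} for $p=2$ and to Campanato \cite{Ca} for $p$ near $2$, and we include it because it is short.

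\begin{lemma}\label{cordes}
There are constants $p>2$ and $K'$, depending only on $\Omega$, $\kappa$ and $n$, such that $\|v\|\leq K'\|a:D^{2}v\|_{L^{p}}$ whenever $a$ is admissible and $v\in W^{2,p}(\Omega;\mathbb{R}^{n})$ vanishes on $\partial\Omega$.
\end{lemma}

\begin{proof}
It is enough to treat $n=1$. Let $\nu$, $\tau$ and $k\geq0$ be the outer unit normal, unit tangent and curvature of $\partial\Omega$. If $v$ is smooth and vanishes on $\partial\Omega$, then $Dv=v_{\nu}\nu$ and $D^{2}v(\tau,\tau)=kv_{\nu}$ there. The divergence theorem, applied to $(\Delta v)Dv-(D^{2}v)Dv$, gives
\[
\int_{\Omega}\left((\Delta v)^{2}-|D^{2}v|^{2}\right)=\int_{\partial\Omega}kv_{\nu}^{2}\geq0.
\]
So $\|D^{2}Gf\|_{L^{2}}\leq\|f\|_{L^{2}}$ for smooth $f$, and by density for all $f\in L^{2}$.

Let $\Lambda(x)\geq1$ be the larger eigenvalue of $a(x)$. One eigenvalue of $I-a/\Lambda$ is $0$ and the other lies in $[0,1-\kappa]$, so $|I-a/\Lambda|\leq1-\kappa$. Consider the linear operator $Rf=(I-a/\Lambda):D^{2}Gf$ on complex valued functions. Its norm is at most $1-\kappa$ on $L^{2}$, and at most some $c=c(\Omega)$ on $L^{4}$. By the Riesz--Thorin theorem, its norm on $L^{p}$ is at most $(1-\kappa)^{1-\theta}c^{\theta}$ when $1/p=(1-\theta)/2+\theta/4$ and $0<\theta<1$. We fix $\theta$ so small that this bound is at most $1-\kappa/2$.

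For $v$ as in the statement, $f=\Delta v$ satisfies $f-Rf=\Lambda^{-1}a:D^{2}v$. Hence $\|f\|_{L^{p}}\leq(2/\kappa)\|a:D^{2}v\|_{L^{p}}$, and we conclude by (\ref{CZ}).
\end{proof}

\begin{theorem}\label{plane}
Let $\Omega\subset\mathbb{R}^{2}$ be smooth, bounded and convex, and let $\phi:\bar\Omega\to\mathbb{R}^{n}$ be smooth. Suppose that, for some $\kappa\in(0,1)$,
\begin{equation}\label{explicit}
\frac{\operatorname{diam}\Omega}{\kappa}\sup_{\Omega}|||D^{2}\phi|||+\sup_{\partial\Omega}|||D\phi|||<\sqrt{1-\kappa}.
\end{equation}
Then (\ref{problem}) has a solution $u\in C^{\infty}(\bar\Omega;\mathbb{R}^{n})$ with $|||Du|||^{2}<1-\kappa$ on $\bar\Omega$.
\end{theorem}

Theorem 1 of \cite{BST} has the same conclusion. Its hypotheses include
\[
\frac{8\operatorname{diam}\Omega}{\kappa}\sup_{\Omega}|||D^{2}\phi|||+2\sup_{\partial\Omega}|||D\phi|||<\sqrt{1-\kappa^{1/2}},
\]
which implies (\ref{explicit}) because $\kappa^{1/2}>\kappa$.

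\begin{proof}
Take $p$ from Lemma \ref{cordes} and fix $0<\beta<1-2/p$. The set
\[
E=\{w\in C^{1,\beta}(\bar\Omega;\mathbb{R}^{n})\;:\;|||Dw|||^{2}\leq1-\kappa\text{ on }\bar\Omega\}
\]
is non-empty, closed and convex. For $w\in E$, let $S(w)$ be the $C^{2,\beta}$ solution $u$ of the linear problem $A(Dw):D^{2}u=0$ with boundary values $\phi$. Proposition \ref{grad} and (\ref{explicit}) give $|||DS(w)|||^{2}\leq\mu^{2}<1-\kappa$, so $S$ maps $E$ into itself.

Lemma \ref{cordes}, applied to $S(w)-\phi$, shows that $S(E)$ is bounded in $W^{2,p}$. It is therefore bounded in $C^{1,1-2/p}$ and precompact in $C^{1,\beta}$. Applied to $S(w)-S(w')$, the lemma gives
\[
\|S(w)-S(w')\|\leq K'\sup|A(Dw)-A(Dw')|\;\|D^{2}S(w')\|_{L^{p}},
\]
so $S$ is continuous. Schauder's fixed point theorem (Corollary 11.2 of \cite{GT}) says that a continuous map of a non-empty closed convex subset of a Banach space into itself, with precompact image, has a fixed point. A fixed point of $S$ is a $C^{2,\beta}$ solution of (\ref{problem}) with $|||Du|||^{2}<1-\kappa$, and is therefore smooth on $\bar\Omega$.
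\end{proof}

\section{Minimal Graphs}\label{sec:min}

The minimal graph system in Euclidean space is $A(Du):D^{2}u=0$ with $A(P)=(I+P^{T}P)^{-1}$. This matrix has operator norm at most $1$, and the formula for $A(P)-A(Q)$ in section \ref{sec:main} only changes sign. So (\ref{lip}) still holds, and the proof of Theorem \ref{main} applies unchanged. We obtain Theorem 3 of \cite{BST}, again without convexity.

\begin{theorem}
Let $\Omega$ be a smooth, bounded domain in $\mathbb{R}^{m}$. There is a constant $C=C(\Omega,m,n)>0$ such that every smooth $\phi:\bar\Omega\to\mathbb{R}^{n}$ with $\|\phi\|_{C^{2}}<C$ agrees on $\partial\Omega$ with a map $u\in C^{\infty}(\bar\Omega;\mathbb{R}^{n})$ whose graph is minimal in $\mathbb{R}^{m+n}$.
\end{theorem}

Here some restriction on the data is needed in general, by the examples of Lawson and Osserman \cite{LO}. Existence under more explicit conditions has been proved, by longer arguments, for mean convex domains in \cite{DJX} and for general smooth domains in \cite{LZ}.

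\end{document}
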